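\documentclass[11pt]{article}
\usepackage[a4paper,scale=0.72]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\newcommand{\bn}{\mathbf n}
\newcommand{\bb}{\mathbf b}

\title{The local survival threshold of the contact process\\ on periodic trees with arbitrary degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the first-order asymptotics of the local survival threshold $\lambda_2$ of the contact process on periodic trees of fixed period, along every sequence of offspring vectors whose largest entry diverges. Fernley treated entries in fixed proportions by means of a limit model with Poisson edges. We prove that the threshold $\lambda_*$ of this model is a lower bound for $\lambda_2$ on every periodic tree, and that $\lambda_2/\lambda_*\to1$ whenever the smallest entry diverges, with no condition on the ratios. For periods up to three it suffices that the largest entry diverges. For longer periods it does not, and we give the formula that replaces $\lambda_*$. As an application, $r\ge2$ consecutive entries equal to $n$, among polynomially smaller ones, give $2n\lambda_2^2\sim\log_r n$, the $r$-fold iterated logarithm.
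\par\smallskip
\noindent\textit{2020 Mathematics Subject Classification:} Primary 60K35, secondary 05C05, 82C22.
\end{abstract}

\section{Local survival of the contact process}

In the contact process on a graph, an infected vertex recovers at rate $1$ and infects each neighbour at rate $\lambda$. Started from one vertex, the process \emph{survives locally} if with positive probability that vertex is infected at arbitrarily large times. We write $\lambda_2$ for the infimum of the rates at which this happens. Pemantle \cite{Pem92} discovered that on trees $\lambda_2$ can exceed the threshold for global survival, and Huang \cite{Hua20} proved that it does so on periodic trees.

Sharp large-degree asymptotics for $\lambda_2$ on periodic trees are known in two regimes. Huang and Durrett \cite{HD20,HD23} took one offspring number $n$ to be polynomially larger than all the others. Then $\lambda_2$ has order $\sqrt{(\log n)/n}$, and the infection is sustained by long-lived stars. Fernley \cite{Fer26} let all the offspring numbers grow in fixed proportions. Then $\lambda_2$ has order $n^{-1/2}$, and the constant comes from a model in which excursions from a vertex into its branches are replaced by Poisson edges. This answered a question of Liggett \cite{Lig99} about the regular tree.

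These results leave out most degree sequences, for instance $(n,n,1)$, $(n,n/\log n)$, or a period with several large degrees separated by small ones. Here we treat all of them. Fernley's formula turns out to hold far outside the regime for which it was derived. It fails only through the presence of bounded offspring numbers, and we determine what happens in that case too. The period is fixed throughout, and we do not obtain a rate of convergence.

\section{The large-degree periodic tree}

Fix $k\ge1$ and positive integers $\bn=(n_1,\dots,n_k)$, extended periodically. Put
\[
\Gamma=n_1\cdots n_k>1,\qquad n=\max_i n_i .
\]
The vertices of $\T(\bn)$ are arranged in levels indexed by $\mathbb Z$. A vertex at level $h$ has one parent above it at level $h-1$, and $n_h$ children below it at level $h+1$. Its \emph{type} is $h$ modulo $k$. This is the quasi-transitive tree of \cite{Hua20,Fer26}. We write $\lambda_2=\lambda_2(\bn)$ for its threshold and $S(v)$ for the subtree formed by $v$ and its descendants.

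A sequence of vectors with $n\to\infty$ is \emph{tame} if, for each $i$, the number $n_i$ is either constant or tends to infinity, and
\[
\nu_i=\lim\frac{2\log n_i}{\log n}\in[0,2]
\]
exists. Every sequence with $n\to\infty$ has a tame subsequence. Along a tame sequence, type $i$ is \emph{bounded} if $n_i$ is constant and \emph{large} if $\nu_i=2$. A \emph{hub} is a large type $j$ such that $j-1$ is not large. For a hub $j$, let $d_j\ge0$ be the number of consecutive bounded types $j-1,j-2,\dots$ directly above it.

\section{Results}

A \emph{kernel} is a bounded measurable function $f:[0,\infty)\to[0,\infty)$. A \emph{timeline with kernel $f$} carries Poisson recovery marks at rate $1$ and independent Poisson edges $(s,t)$, $s<t$, of intensity $f(t-s)\,ds\,dt$. A path moves forwards in time without passing through a recovery mark, and may jump from the start of an edge to its end. Let $\Psi f(t)$ be the probability of a path from $0$ to $t$.

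Put $c_i=n_i\lambda^2$. Fernley's model is the periodic system
\begin{equation}\label{eq:system}
q_i=\Psi(c_iq_{i+1}),\qquad \chi_i=\int_0^\infty q_i,\qquad H=\prod_{i=1}^k\sqrt{c_i}\,\chi_i .
\end{equation}
By \cite{Fer26} it has a unique solution, and there is a unique rate $\lambda_*=\lambda_*(\bn)$ with $H=1$. In the notation of that paper, $\lambda_*=\kappa(\bb)\Gamma^{-1/(2k)}$ with $\bb=\bn/\Gamma^{1/k}$. Its main theorem says that $\lambda_2\sim\lambda_*$ when $\Gamma\to\infty$ and $\bb$ converges to a positive vector.

\begin{theorem}\label{thm:main}
Fix $k\ge1$.
\begin{itemize}
\item[(a)] For every $\bn$ we have $\lambda_2(\bn)\ge\lambda_*(\bn)$.
\item[(b)] The ratio $\lambda_2(\bn)/\lambda_*(\bn)$ tends to $1$ as $\min_i n_i\to\infty$. If $k\le3$, it tends to $1$ as $\max_i n_i\to\infty$.
\item[(c)] If $k\ge4$ and $a\ge1$ is fixed, then along $\bn=(n,a,\dots,a)$ the ratio has a limit greater than $1$.
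\end{itemize}
\end{theorem}

Part (c) shows that the hypothesis in (b) cannot be weakened to a fixed lower bound on the $n_i$. To cover the remaining cases, take a tame sequence in which not every type is large. Define profiles by the finite recursion
\[
\hat q_h(t)=e^{-t}\quad\text{if $h$ is not large},\qquad
\hat q_h=\Psi(c_h\hat q_{h+1})\quad\text{if $h$ is large},
\]
and put $\hat\chi_h=\int_0^\infty\hat q_h$. For a hub $j$, let $T_j=T^{(d_j)}$, where
\begin{equation}\label{eq:merge}
T^{(0)}=\hat\chi_j,\qquad T^{(r)}=T^{(r-1)}\max\bigl(1,\lambda^{2r}T^{(r-1)}\bigr)^{n_{j-r}-1}.
\end{equation}
Let $T_h=1$ for the other types. For $i<j$ set
\begin{equation}\label{eq:B}
B_{ij}=T_j\,(T_i\wedge T_j)\prod_{h=i}^{j-1}c_h\prod_{h=i+1}^{j-1}(T_h\wedge T_j)^2 .
\end{equation}
Call $(i,j)$ \emph{admissible} if $i$ is not bounded, $j$ is a hub and $i<j\le i+k$. Each $B_{ij}$ increases with $\lambda$, and we define
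\[
\lambda_\sharp=\sup\{\lambda: B_{ij}\le1\text{ for all admissible }(i,j)\}.
\]

\begin{theorem}\label{thm:general}
Along every tame sequence in which not all types are large, $\lambda_2\sim\lambda_\sharp$.
\end{theorem}

Informally, $T_j$ is the lifetime of the infection on a cluster of hub vertices joined through bounded types. The number $B_{ij}$ counts the other level-$j$ clusters that one cluster infects through its ancestor at level $i$. Theorems~\ref{thm:main} and~\ref{thm:general} together cover every tame sequence. Here are three explicit cases.

\begin{corollary}\label{cor:examples}
Let $n\to\infty$.
\begin{itemize}
\item[(a)] If $n/m\to\infty$, then $\lambda_2(n,m)\sim\sqrt{\log(n/m)/(2n)}$.
\item[(b)] Suppose that $r$ consecutive offspring numbers equal $n$, with $2\le r<k$, and that the others are at most $n^{1-\delta}$ for a fixed $\delta>0$. Then $\lambda_2\sim\sqrt{(\log_r n)/(2n)}$, where $\log_r$ is the $r$-fold iterated logarithm.
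\item[(c)] For fixed $a\ge1$, $\lambda_2(n,a,a,a)\sim\sqrt{(1+\frac1{2a})(\log n)/n}$.
\end{itemize}
\end{corollary}

\begin{remark}[One large degree]
For $\bn=(n,a_1,\dots,a_m)$ with $\log a_i/\log n\to\beta_i<1$, the constant in \cite{HD23} for $n\lambda_2^2/\log n$ is
\[
\min\Bigl\{m+1-l-\beta_l,\ \tfrac12\bigl(m-\textstyle\sum_i\beta_i\bigr)\Bigr\},
\]
where $l$ is the last index with $a_l\ne1$. Theorem~\ref{thm:general} gives the same value if each $a_i$ either equals $1$ or diverges. The expression does not extend to fixed $a_i\ge2$, since for $(n,a,a,a)$ it would give $1$ instead of $1+1/(2a)$.
\end{remark}

\subsection{Outline of the proof}

A path uses its excursions in disjoint time intervals. The splitting argument of van den Berg and Kesten \cite{BK85} therefore shows that independent edges can only help the infection, which gives Theorem~\ref{thm:main}(a). A reverse comparison holds up to time $\lambda^{-1/4}$. This is long enough when every type is large.

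Otherwise the threshold is governed by lifetimes that are powers of $1/\lambda$, and it is enough to compute exponents. The key estimate, Lemma~\ref{lem:sharp}, says that multiplying $\lambda$ by any constant greater than $1$ strictly increases each positive exponent. Sharp-threshold arguments for the contact process usually lose a factor through the discretisation of time (compare \cite{Ber11}). We avoid this loss by tensorising entropy over randomly placed blocks.

We then prove \eqref{eq:merge} at the level of exponents, by blocking events in one direction and by sprinkling in the other. The picture of stars merging into longer-lived clusters is that of M\'enard and Singh \cite{MS16}. If all $B_{ij}$ are polynomially small, an induction over levels gives extinction. If one is polynomially large, a branching construction keeps the infection in a finite subtree for a superpolynomial time, and local survival follows.

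\section{Poisson edge bounds}

We use the graphical construction, and write $(x,s)\to(y,t)$ if there is an infection path from $x$ at time $s$ to $y$ at time $t$. Let $\bar q_i(t)$ be the probability that $(v,0)\to(v,t)$ inside $S(v)$, for $v$ of type $i$. The Mecke formula, Russo's formula and the Harris and Poincar\'e inequalities for Poisson processes can be found in \cite{LP17}. Every return probability $q$ in this paper is supermultiplicative and satisfies $q(t+u)\ge e^{-u}q(t)$. We quote five facts.

\begin{itemize}
\item[(F1)] The solution of \eqref{eq:system} is the increasing limit of the iterates started from $e^{-t}$ \cite[Lemma~6]{Fer26}.
\item[(F2)] For fixed $\bn$, $\sqrt M\lambda_2(M\bn)\to\lambda_*(\bn)$ as $M\to\infty$. Also $1/(2\sqrt n)\le\lambda_*\le\Gamma^{-1/(2k)}$, and $H<1$ for $\lambda<\lambda_*$ \cite[Theorem~1, Proposition~2]{Fer26}.
\item[(F3)] Consider the walks on levels that start at $i$, take $\ell\ge0$ steps up and then $r\ge0$ steps down. For each walk, convolve the profiles $q_h$ of the levels visited, and multiply by $\sqrt{c_h}$ for each step between $h$ and $h+1$. Let $Z_i(t)$ be the sum over all walks. Then $H<1$ if and only if $\max_iZ_i(t)<1$ for some $t>0$. In that case $q_i\le Z_i$ decays exponentially \cite[Lemma~9 and Section~6]{Fer26}.
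\item[(F4)] If $q$ is $e^{-t}$ or has the form $\Psi f$, and $\chi=\int q<\infty$, then
\[
\int_0^\infty\Psi(cq)\ge\sum_{m\ge0}\frac{(c\chi)^m}{\prod_{l=1}^m(1+l/\chi)} .
\]
This is \cite[Lemma~14]{Fer26}, whose proof uses only that $q$ is integrable, right-continuous and supermultiplicative.
\item[(F5)] If the process started from a vertex ever infects a prescribed descendant $k$ levels below with probability greater than $\Gamma^{-1/2}$, then it survives locally. This is \cite[Lemma~6.1 and Section~6.3]{Hua20}, as used in the proof of \cite[Lemma~11]{Fer26}.
\end{itemize}

Let $Y$ be a set of pairwise non-adjacent vertices of a finite graph. An \emph{excursion} from $(y,s)$ to $(y',t)$ is an infection path that leaves $y\in Y$ at time $s$, stays outside $Y$, and enters $y'\in Y$ at time $t$.

\begin{lemma}\label{lem:split}
Suppose that the pairs $(s,t)$ joined by an excursion from $y$ to $y'$ have mean density at most $f_{yy'}(t-s)$. Then $\Pp((y,0)\to(y',t))$ does not decrease when the excursions are replaced by independent Poisson edges with kernels $f_{yy'}$.
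\end{lemma}

\begin{proof}
Condition on the recovery marks on $Y$, and cut $[0,t]$ into cells of length $h$. An index $\iota$ specifies two vertices of $Y$ and two cells $a<b$. Let $A_\iota$ be the event that there is an excursion between these vertices which starts in cell $a$ and ends in cell $b$. It is increasing and depends only on the cells $a,\dots,b$.

Call a sequence of indices a \emph{chain} if their ranges of cells are disjoint, and if any excursions of these kinds, together with the given recovery marks, form a path from $(y,0)$ to $(y',t)$. Outside an event of unconditional probability $O(h)$, no cell contains two marks. The connection then occurs exactly when all the events of some chain occur.

Choose an index $\iota$ and a cell in its range, and let $A_\iota$ use an independent copy of the marks in that cell. No chain uses the cell twice. So, given all other marks, the event that some chain occurs has the form $U\cup V$. Here $U$ is an increasing function of the marks seen by $\iota$, and $V$ is an increasing function of those seen by the other indices. By Harris' inequality, making $U$ and $V$ independent does not decrease $\Pp(U\cup V)$.

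Repeat until all the $A_\iota$ are independent. Replacing their indicators by Poisson variables costs at most $\sum_\iota\Pp(A_\iota)^2=O(h^2)$. Now let $h\to0$.
\end{proof}

Apply this with $Y$ a single vertex, in trees truncated at finite depth. Induction on the depth and (F1) give
\begin{equation}\label{eq:dom}
\bar q_i\le q_i .
\end{equation}

\begin{lemma}\label{lem:decay}
If some $\bar q_i$ has a finite exponential moment, then $\lambda\le\lambda_2$. If some $q_i$ has one, then $\lambda\le\lambda_*$.
\end{lemma}

\begin{proof}
On a connected graph, supermultiplicativity gives $\Pp((x,0)\to(x,t))\le e^{-\theta t}$, where $\theta$ is the exponential decay rate of this probability. The rate does not depend on $x$. The first hypothesis gives $\theta>0$ on $S(v)$ for $v$ of type $i$. These isomorphic trees increase to $\T(\bn)$ as $v$ runs through the type-$i$ ancestors of $x$, so the same bound holds on $\T(\bn)$. Hence $x$ recovers only finitely often.

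The tree $\T(M\bn)$ at rate $\lambda/\sqrt M$ has the same numbers $c_i$. Under the second hypothesis, \eqref{eq:dom} therefore gives $\lambda/\sqrt M\le\lambda_2(M\bn)$. Now use (F2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
For $\lambda<\lambda_*$, combine (F2), (F3), \eqref{eq:dom} and Lemma~\ref{lem:decay}.
\end{proof}

The reverse comparison adapts the coupling in \cite[Lemma~7]{Fer26} to long times.

\begin{lemma}\label{lem:reverse}
Fix $\epsilon>0$ and $C<\infty$, and let $\lambda$ be small and $1\le W\le\lambda^{-1/3}$. Choose $m\ge1/\lambda$ children of $v$ whose return probabilities in their subtrees are at least $f$ on $[0,W]$. Except with probability $e^{-\lambda^{-1/2}}$, the excursions from $v$ into these subtrees during $[0,\lambda^{-C}]$ can be coupled to contain Poisson edges with kernel $(1-\epsilon)m\lambda^2f\1_{[0,W]}$. This holds for any recovery rate.
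\end{lemma}

\begin{proof}
Fix a large integer $g$ and form $g$ groups of $m'=\lfloor m/g\rfloor$ children. For group $r$, cut time into windows at the points of $(r+g\mathbb Z)W$. A child records $(s,t)$ in a window if its edge to $v$ carries exactly two arrows there, outwards at $s$ and inwards at $t$, and these are joined by a path in its subtree. Different children and windows are independent. After thinning, a record has density $\lambda^2e^{-2\lambda gW}(f\1_{[0,W]})(t-s)$, of total mass $p=o(1)$.

In a given window, represent the existence of a record by an exponential clock of rate $-\log(1-p)\ge p$ ringing before time $1$. Until $m'/g$ clocks have rung, their total rate is at least $(1-1/g)m'p$. So the number of records dominates the minimum of $m'/g$ and a Poisson variable with this mean. That variable exceeds $m'/g$ with probability at most $e^{-m'/g}$.

A pair with $t-s\le W$ lies inside a window for all groups but at most one. Superposing the groups and taking a union bound over the windows proves the claim.
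\end{proof}

Fix $\gamma>1$ and a small $\epsilon>0$, and take $W=\lambda^{-1/4}$. The error in Lemma~\ref{lem:reverse} is much smaller than $e^{-W}$, while $\Psi f\ge e^{-W}$ on $[0,W]$. Write $\bar q'$ for the profiles at rate $\gamma\lambda$. For $n_h\ge2/\lambda$ and $\lambda$ small we obtain, on $[0,W]$,
\begin{equation}\label{eq:reverse}
\bar q'_{h+1}\ge(1-\epsilon)f\quad\Longrightarrow\quad \bar q'_h\ge(1-\epsilon)\Psi(c_hf).
\end{equation}
The conclusion remains true if one child of the root is removed.

\section{The limiting root processes}

\begin{lemma}\label{lem:tail}
Let $\alpha=\int f<\infty$, and suppose that $\int_u^\infty f\le Pf(u)$ for all $u\ge0$, where $P\ge1$. Put $q=\Psi f$ and $\chi=\int q$. Then, with $C$ an absolute constant,
\[
\chi\le\exp\int_0^\infty tf(t)\,dt,\qquad \int_u^\infty q\le C\chi(1+\alpha)P\,q(u).
\]
\end{lemma}

The hypothesis implies $\int_u^\infty f\le\alpha e^{-u/P}$ and $\int tf\le\alpha P$. The conclusion has the same form as the hypothesis, so the lemma can be iterated.

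\begin{proof}
Let $I$ be the set of times reached from $0$. At most one recovery mark ends an interval of $I$ while being spanned by no edge. The event $t\in I$ is independent of the edges spanning $t$, and these have mass at most $\int tf$. The Mecke formula gives the first bound.

A path passes time $u$ either on the timeline or on an edge. With $F(v)=\int_v^\infty f$, this gives
\[
\int_u^\infty q\le\chi\Bigl(q(u)+\int_0^uq(s)F(u-s)\,ds\Bigr).
\]
The range $s\ge u-1$ contributes at most $e\alpha q(u)$ to the inner integral. For $s\le u-1$ we have $F(u-s)\le P\int_{u-1}^uf(v-s)\,dv$. So this range contributes at most $P\,\E m$, where $m\le\alpha$ is the intensity mass of edges from $I\cap[0,u-1]$ into $[u-1,u]$. Finally,
\[
q(u)\ge e^{-1}\E(1-e^{-m})\ge\frac{\E m}{e(1+\alpha)}.\qedhere
\]
\end{proof}

A path \emph{crosses} an interval if it starts no later than the left endpoint and finishes no earlier than the right endpoint. An edge $(s,t)$ \emph{meets} an interval if $[s,t]$ does.

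\begin{lemma}\label{lem:sharp}
Suppose that $\int(1+t)f(t)\,dt<\infty$ and $f(t+u)\ge e^{-u}f(t)$ for all $t,u\ge0$. Let $\tau\ge2$ and $1\le\gamma\le2$. With kernel $\gamma f$ and recovery rate $1/\gamma$, let $e^{-\Lambda(\gamma)}$ be the probability that no path crosses $[0,\tau]$. There is an absolute constant $C_0$ such that
\[
\Lambda(\gamma)-C_0\ge\gamma^{1/C_0}\bigl(\Lambda(1)-C_0\bigr).
\]
\end{lemma}

\begin{proof}
Keep only the recovery marks in $[0,\tau]$ and the edges meeting it. Let $I\supset(-\infty,0]$ be the set of times reachable from $(-\infty,0]$. Let $J\supset[\tau,\infty)$ be the set of times from which $[\tau,\infty)$ is reachable. There is no crossing exactly on the event $D=\{I\cap J=\varnothing\}$. Write $\mathbf E$ for expectation given $D$.

On $D$, a possible edge is \emph{pivotal} if it leads from $I$ to $J$. A recovery mark is \emph{pivotal} if deleting it destroys $D$. Let $A$ be the $\mathbf E$-mean intensity mass of pivotal edges, and $B$ the $\mathbf E$-mean number of pivotal marks. Russo's formula gives $\gamma\Lambda'(\gamma)=A+B$. It therefore suffices to prove
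\begin{equation}\label{eq:lsi}
\Lambda\le C_0(A+B+1).
\end{equation}

Choose $\ell$ uniformly in $[1/2,1]$, and cover $[0,\tau]$ by the blocks $Q=[u,u+\ell]$ of a uniformly shifted grid. Let $\mathcal F_Q$ be generated by everything except the recovery marks in $Q$ and the edges with an endpoint in $Q$. Put $P_Q=\Pp(D\mid\mathcal F_Q)$. Tensorisation of entropy \cite[Chapter~4]{BLM13}, applied to $\1_D$, gives
\begin{equation}\label{eq:tensor}
\Lambda\le A+\sum_Q\mathbf E[-\log P_Q].
\end{equation}
The term $A$ accounts for edges with no endpoint in any block, which are all pivotal. Other edges may belong to two blocks. This is harmless, because enlarging a set of coordinates increases the mean conditional entropy.

Let $d_Q$ be the conditional mean, given $\mathcal F_Q$ and $D$, of the number of pivotal marks in $Q$ plus the mass of pivotal edges with an endpoint in $Q$. Then $\sum_Q\mathbf Ed_Q\le2A+B$. The Poincar\'e inequality gives $P_Q(1-P_Q)\le P_Qd_Q$, that is,
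\begin{equation}\label{eq:poincare}
1-P_Q\le d_Q .
\end{equation}

For $t\in Q$ define the $\mathcal F_Q$-measurable rates of entry and exit
\[
a(t)=\int_{I\cap(-\infty,u)}\gamma f(t-s)\,ds,\qquad
b(t)=\int_{J\cap(u+\ell,\infty)}\gamma f(s-t)\,ds .
\]
By hypothesis $e^ta(t)$ is nondecreasing and $e^{-t}b(t)$ is nonincreasing. If $P_Q>0$, then no crossing avoids $Q$. We bound $P_Q$ from below in four cases, which are determined by $\mathcal F_Q$.

If $u\in I$ and $u+\ell\notin J$, forbid all exit edges. This gives $-\log P_Q\le e\,b(u)$. Symmetrically, if $u\notin I$ and $u+\ell\in J$, then $-\log P_Q\le e\,a(u+\ell)$.

If $u\in I$ and $u+\ell\in J$, forbid all entry edges, exit edges and edges inside $Q$, and require a recovery mark in $Q\cap[0,\tau]$. This gives
\[
-\log P_Q\le C\bigl(1+b(u)+a(u+\ell)+\gamma f(\ell)\bigr)+\log\frac1{|Q\cap[0,\tau]|}.
\]

Suppose finally that $u\notin I$ and $u+\ell\notin J$. By the monotonicity of $e^ta$ and $e^{-t}b$, there is $t^*\in Q$ with $a\le b$ before $t^*$ and $b\le e^2a$ after it. Forbid entries before $t^*$ and exits after $t^*$. Then
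\[
-\log P_Q\le e^2\int_Q a\wedge b\le e^2\Bigl(\int_{Q\cap I}b+\int_{Q\cap J}a+\int_{Q\setminus(I\cup J)}a\Bigr).
\]
Average this given $\mathcal F_Q$ and $D$. The first two integrals are masses of pivotal edges. By the Mecke formula, the mean of the third is the mean number of entry edges whose endpoint would not lie in $I$ without them. Any two such endpoints are separated by a recovery mark. By Mecke again, the mean number of non-pivotal marks in $Q$ is $\ell/\gamma\le1$. Hence $-\log P_Q\le e^2(d_Q+2)$.

The additive constants can be removed by \eqref{eq:poincare}. Indeed, $-\log P_Q\le2d_Q$ if $P_Q\ge1/2$, and $1\le2d_Q$ otherwise. So in every case
\[
-\log P_Q\le C\Bigl(d_Q+\1_{\{u\in I\}}b(u)+\1_{\{u+\ell\in J\}}a(u+\ell)+\1_{\{u\in I,\,u+\ell\in J\}}\gamma f(\ell)\Bigr)+\log\frac{\ell}{|Q\cap[0,\tau]|}.
\]
Sum over $Q$, apply $\mathbf E$, and average over the shift and over $\ell$. Each of the three indicator terms becomes at most a constant times $A$. The last term vanishes except on the two end blocks, where its average is bounded. With \eqref{eq:tensor}, this proves \eqref{eq:lsi}.
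\end{proof}

\section{Lifetimes of clusters}

In this section and the next we fix a tame sequence in which not all types are large, and rates $\lambda=n^{-1/2+o(1)}$. Put $L=\log(1/\lambda)$. We write $\lambda^{o(1)}$ for a quantity whose logarithm is $o(L)$, so that $c_h=\lambda^{2-\nu_h+o(1)}$. A quantity is \emph{negligible} if it is $O(\lambda^C)$ for every $C$.

A large type $j$ has a \emph{light kernel} if $\hat\chi_h=\lambda^{o(1)}$ for every $h$ below $j$ in the same run of consecutive large types. By Lemma~\ref{lem:tail}, there is then $R=\lambda^{o(1)}$, with $R\ge L^2$, such that $f=c_j\hat q_{j+1}$ satisfies
\begin{equation}\label{eq:light}
R^{-1}\le f(0)\le R,\qquad f(t+u)\ge e^{-u}f(t),\qquad \int_u^\infty f\le Rf(u).
\end{equation}
In particular $\int_u^\infty f\le R^2e^{-u/R}$. Put $\tau=\exp\sqrt{L\log R}$. Then $\tau=\lambda^{o(1)}$, and $\tau$ eventually exceeds every fixed power of $R$. With $\Lambda$ as in Lemma~\ref{lem:sharp}, define along a subsequence the \emph{cut exponent}
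\[
\sigma_j=\lim\Lambda(1)/L\in[0,\infty].
\]

Fix integers $d\ge0$ and $a_1,\dots,a_d\ge1$. Let $K$ be the tree of height $d$ in which each vertex at height $r$ above the leaves has $a_r$ children. Define $\Phi_K(\sigma)=\sigma^{(d)}$ by
\[
\sigma^{(0)}=\sigma,\qquad \sigma^{(r)}=\sigma^{(r-1)}+(a_r-1)(\sigma^{(r-1)}-2r)^+ .
\]
This function is continuous and strictly increasing, with $\Phi_K(0)=0$. For a hub $j$, write $\Phi_j$ for the case $d=d_j$ and $a_r=n_{j-r}$. It describes \eqref{eq:merge} at the level of exponents.

\begin{lemma}\label{lem:upper}
Let $f$ be a light kernel with cut exponent $\sigma<\infty$. Fix $\eta>0$ and put $\Theta=\lambda^{-\Phi_K(\sigma)-\eta}$. Give each leaf of $K$ a timeline with kernel $f+g$, where
\[
\int_0^\infty(\tau+t\wedge\Theta)\,e^{t/\Theta}g(t)\,dt\le1 .
\]
For all leaves $y,y'$, add independent Poisson edges from $y$ to $y'$, called links, with kernel $C\lambda^{2\vee\operatorname{dist}(y,y')}e^{-t/2}$. Then $G(t)=\sum_{y'}\Pp((y,0)\to(y',t))$ satisfies, uniformly in $g$,
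\[
\int_0^\infty e^{t/\Theta}G(t)\,dt\le\lambda^{-\Phi_K(\sigma)+o(1)} .
\]
\end{lemma}

\begin{proof}
Call an edge \emph{regular} if it has length at most $\tau$ and is either an $f$-edge or a link between different leaves. For each subtree of height $r$ we define when a window of length $\tau_r$ is \emph{blocked}. Let $\pi_r$ be the probability of this event, and put $t_r=\tau_r/\pi_r$.

For a leaf, take $\tau_0=\tau$. The window is blocked if no path using only regular edges on that timeline crosses it. Thus $t_0\le\lambda^{-\sigma+o(1)}$.

For $r\ge1$, take $\tau_r=\min(\lambda^{-2r},t_{r-1})\ge\tau_{r-1}$. Inside the window fix at least $\tau_r/(3\tau_{r-1})$ subwindows of length $\tau_{r-1}$, at mutual distance greater than $\tau$. The window is blocked if each of the $a_r$ subtrees of height $r-1$ has a blocked subwindow, and no regular link between two of these subtrees meets the window.

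These events are independent for different subtrees and subwindows. The forbidden links are independent of them and have mass $O(\lambda^{2r}\tau_r)=O(1)$. So $\pi_r\ge C^{-1}(\tau_r/t_{r-1})^{a_r}$, or equivalently
\[
t_r\le Ct_{r-1}\max(1,\lambda^{2r}t_{r-1})^{a_r-1}.
\]
Hence $t_d\le\lambda^{-\Phi_K(\sigma)+o(1)}$.

A blocked window of length $\tau_d$ comes with a nested choice of subwindows, ending in one window of length $\tau$ for each leaf. Require also that no irregular edge within a timeline meets the window of its leaf, and that no irregular link between different leaves meets the whole window. These edges have total mass $O(1)$. On this event no path crosses the whole window. Indeed, a crossing would stay in one subtree at each successive height, and would finally cross the window of a leaf using regular edges on its timeline.

So $[t,t+\tau_d]$ is uncrossed with probability at least $\pi_d/C$. This event is independent of the event that $(y,0)$ is joined to some leaf at time $t$. In any configuration, the times $t$ at which both events occur lie in an interval of length $\tau_d$. Therefore $\chi:=\int G\le Ct_d$.

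The exponential moment follows by an argument of Simon's type \cite{Sim80}. Let $F$ be the total kernel of the edges leaving a leaf. Splitting a path at a time $u<t$ gives
\[
G(t)\le G(u)G(t-u)+\int_0^u\!\int_u^tG(s)F(w-s)G(t-w)\,dw\,ds .
\]
For $u\le\Theta$, every truncated moment $m=\int_0^Ae^{t/\Theta}G$ therefore satisfies $m\le e\chi+m\phi(u)$, where
\[
\phi(u)=eG(u)+e\int_0^uG(s)\int_{u-s}^\infty e^{v/\Theta}F(v)\,dv\,ds .
\]
The average of $\phi$ over $[0,\Theta]$ is at most
\[
\frac{e\chi}\Theta\Bigl(1+\int_0^\infty(v\wedge\Theta)e^{v/\Theta}F(v)\,dv\Bigr)\le\lambda^{\eta+o(1)} .
\]
Choosing $u$ with $\phi(u)\le1/2$ gives $m\le2e\chi$.
\end{proof}

Now suppose that $K$ is embedded in $\T(\bn)$, respecting parents, with leaves of a large type $j$. Attach to each leaf the subtrees of $\lfloor(1-\epsilon)n_j\rfloor$ of its children. We call the resulting graph the \emph{cluster} of each of the leaves.

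\begin{lemma}\label{lem:lower}
For $\gamma\in(1,2]$ there are $\gamma'>1$ and $\epsilon>0$, depending only on $\gamma$, with the following property. Suppose that $j$ has a light kernel at rate $\lambda$, with cut exponent $\sigma>0$, and let $s<\Phi_K(\gamma'\sigma)$. Then, for every leaf $y$, the contact process on the cluster at rate $\gamma^2\lambda$ satisfies
\begin{equation}\label{eq:persist}
\inf_{t\le\lambda^{-s}}\Pp\bigl((y,0)\to(y,t)\bigr)=\lambda^{o(1)} .
\end{equation}
This remains true if the attached subtrees are cut off at the first level whose type is not large.
\end{lemma}

\begin{proof}
Consider an auxiliary model on $K$ with parameter $x\in[1,\gamma]$. It has recovery rate $1/x$, arrow rate $x\lambda$, and edges with kernel $xf\1_{[0,R^2]}$ on each leaf, where $f=c_j\hat q_{j+1}$. Couple these models monotonically in $x$.

After a time change by $\gamma$, the contact process in the statement has recovery rate $1/\gamma$ and arrow rate $\gamma\lambda$. By \eqref{eq:reverse}, applied upwards through the run of large types, its return probabilities at the children of the leaves are at least $(1-\epsilon)\hat q_{j+1}$ on $[0,R^2]$. By Lemma~\ref{lem:reverse}, for small $\epsilon$ it dominates the model with $x=\gamma$ on polynomial time scales, up to a negligible error. It suffices to study that model.

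Fix $\sqrt\gamma=\gamma_0<\dots<\gamma_{d+1}=\gamma$ and put $\gamma'=\gamma_0^{1/C_0}$. Choose a finite $\sigma^{(0)}\in(0,\gamma'\sigma)$ with $\sigma^{(d)}>s$. By passing to a subtree of $K$ we may assume $\sigma^{(r-1)}>2r$ for all $1\le r\le d$.

Call a path \emph{tight} if it starts and ends on leaves, and each of its stays at inner vertices lasts at most one unit of time. For a subtree of height $r$ at parameter $\gamma_r$, let $\delta_r$ be the probability that no tight path crosses a window of length $\tau_r=\lambda^{-2r}\tau$. Edges longer than $R^2$ that meet a window of length $\tau$ have negligible mass. Lemma~\ref{lem:sharp} therefore gives $\delta_0\le\lambda^{\sigma^{(0)}}$.

\emph{Gluing.} Let $M\ge1$ be bounded by a power of $1/\lambda$. We claim that, for a subtree of height $r$ at parameter $\gamma_{r+1}$,
\begin{equation}\label{eq:glue}
\Pp(\text{no tight path crosses a window of length }M\tau_r)\le3M\delta_r+\text{negligible}.
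\end{equation}
Cover the window by at most $3M$ windows of length $\tau_r$, each overlapping the next in half its length. At parameter $\gamma_r$, choose a tight crossing of each, if they all exist. We show that raising the parameter joins each crossing to the next inside their overlap, except with negligible probability.

Let $R_1$ be the first time at which $f\le R^{-6}$. By \eqref{eq:light}, $1\le R_1\le R^2$. Call edges longer than $R_1$ \emph{weak}. They start at rate $O(R^{-5})$. In the overlap, place at least $\tau_r/(CR^2)$ slots of length $4R^2$, at mutual distance greater than $R^2$. A slot is \emph{good} if, at parameter $\gamma_r$, no weak edge meets it and each of its subintervals of length $2$ contains at most $\log R$ recovery marks on $K$. Slots are good independently, with probability $1-o(1)$. So at least half of them are good, except with negligible probability.

In a good slot, a tight crossing is on the timeline of a leaf at least once in each interval of length $R_1$. So the first crossing visits some $(y,u)$ and the second visits some $(y',u')$, with $2\le u'-u\le R_1+2$. The two are joined by a tight path if raising the parameter does the following three things.
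\begin{itemize}
\item It deletes all recovery marks on $K$ during $[u,u+2]\cup[u'-2,u']$.
\item It adds arrows, in order, along the geodesic from $y$ to $y'$ during $[u,u+1]$.
\item If $u'-u>4$, it adds an edge on $y'$ from $[u+1,u+2]$ to $[u'-2,u'-1]$. Such an edge has length at most $R_1$.
\end{itemize}
Given the configuration at $\gamma_r$, this has probability at least $\lambda^{2r}R^{-C}$, independently for different good slots. All the slots fail with probability at most $\exp(-\tau R^{-C'})$, which is negligible. This proves \eqref{eq:glue}.

\emph{Induction on the height.} The $a_{r+1}$ subtrees below a vertex of height $r+1$ are independent. So \eqref{eq:glue} gives $\delta_{r+1}\le(3\lambda^{-2}\delta_r+\text{negligible})^{a_{r+1}}$. By induction, $\delta_r\le\lambda^{\sigma^{(r)}-2r+o(1)}$. One more use of \eqref{eq:glue} shows that at parameter $\gamma$ a tight path crosses $[0,t]$ with probability $1-o(1)$, uniformly for $t\le2\lambda^{-s}$.

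\emph{Fixing the endpoints.} For $t\le5R_1$, a bounded number of edges and of unit intervals without recovery marks give $\Pp((y,0)\to(y,t))\ge R^{-C}$.

For larger $t$, with probability at least $1/2$ a tight crossing of $[0,t]$ visits leaves during both $[0,R_1]$ and $[t-R_1,t]$. So there are leaves $y,y'$, and unit intervals $U,U'$ near the two ends, such that $\{y\}\times U$ is joined to $\{y'\}\times U'$ with probability at least $R^{-C}$. By Harris' inequality we may also require that $U$ and $U'$ contain no recovery marks. Extending at both ends by the bound for short times gives $\Pp((y,0)\to(y',t))\ge R^{-C}$.

By time reversal, $\Pp((y,0)\to(y,2t))\ge\Pp((y,0)\to(y',t))^2$. All leaves are equivalent, so \eqref{eq:persist} follows.
\end{proof}

Write $\hat\sigma_j(\lambda)=\lim L^{-1}\log\hat\chi_j$, along a subsequence. Apply the last two lemmas with $d=0$, and use Lemma~\ref{lem:split} to bound the truncated cluster by $\hat q_j$. Whenever $j$ has a light kernel at rate $\lambda$, we obtain
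\begin{equation}\label{eq:sandwich}
\hat\sigma_j(\lambda)\le\sigma_j(\lambda),\qquad \gamma'\sigma_j(\lambda)\le\hat\sigma_j(\gamma^2\lambda).
\end{equation}

\section{Extinction and survival tests}

For a periodic vector $s=(s_h)$ of nonnegative numbers and for $i<j$, put
\[
E_{ij}(s)=s_j+s_i\wedge s_j+\sum_{h=i}^{j-1}(\nu_h-2)+2\sum_{h=i+1}^{j-1}s_h\wedge s_j .
\]
If $T_h=\lambda^{-s_h+o(1)}$ for all $h$, then $B_{ij}=\lambda^{-E_{ij}(s)+o(1)}$.

\begin{proposition}\label{prop:extinction}
Suppose that every hub $j$ has a light kernel and a finite cut exponent $\sigma_j$. Put $s_h=0$ when $h$ is not a hub.
\begin{itemize}
\item[(a)] Let $s_j=\Phi_j(\sigma_j)$ for the hubs. If $E_{ij}(s)<0$ for all admissible pairs, then eventually $\lambda\le\lambda_2$.
\item[(b)] Let $s_j=\sigma_j$ for the hubs. If $E_{ij}(s)<0$ for all hubs $j$ and all $i$ with $i<j\le i+k$, then eventually $\lambda\le\lambda_*$.
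\end{itemize}
\end{proposition}

\begin{proof}
We prove (a). A hub level $j$, together with the $d_j$ levels above it, forms a \emph{stage}. Every other level forms a stage by itself. Label each stage by its deepest level. If a stage $i$ has bounded type, then $i+1$ is a stage whose type is not large, and $E_{ij}=E_{i+1,j}-2$. So $E_{ij}<0$ for every stage $i$ and every hub $j\in(i,i+k]$.

Let $\delta>0$ be the minimum of $2-\nu_h$ over the types that are not large. Choose $\eta>0$ smaller than $\delta$ and than all these $|E_{ij}|$. For a hub $j$, and for an extra index $j=\bullet$ with $s_\bullet=0$, set
\[
\Theta_j=\lambda^{-s_j-\eta},\qquad \|g\|_j=\int_0^\infty e^{t/\Theta_j}g(t)\,dt .
\]
These norms are submultiplicative under convolution and decrease as $s_j$ increases.

Truncate the tree at the bottom of some stage. Let $f_i$ be $c_i$ times the return probability of a child of a level-$i$ vertex in its truncated subtree, with $f_i=0$ at the bottom. Put $f_i^\circ=c_i\hat q_{i+1}$ if $i$ is large, and $f_i^\circ=0$ otherwise. We prove by induction upwards that, for each stage $i$,
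\begin{equation}\label{eq:induction}
\begin{gathered}
f_i\le f_i^\circ+g_{i\bullet}+\sum_jg_{ij},\\
\|g_{i\bullet}\|_\bullet\le\lambda^{\delta+o(1)},\qquad
\|g_{ij}\|_j\le\lambda^{-E_{ij}+s_i\wedge s_j+o(1)} .
\end{gathered}
\end{equation}
The sum is over the hub levels $j>i$ such that $s_h<s_j$ for every hub level $h\in(i,j)$. In particular $j\le i+k$.

Suppose that \eqref{eq:induction} holds at stage $i$. Let $d+1$ be the number of levels in this stage, let $z$ be a vertex in its top level, and let $Y$ be the set of level-$i$ descendants of $z$. The next stage is $i'=i-d-1$.

A fixed walk of $m$ steps carries an infection path of duration $t$ with probability at most $e^{-t}(\lambda t)^m/m!$. So the excursions from $Y$ through the upper levels of the stage are bounded by the links of Lemma~\ref{lem:upper}. By Lemma~\ref{lem:split}, the connection probabilities between vertices of $Y$ inside $S(z)$ are bounded by those in the Poisson model with these links and with kernel $f_i$ on each timeline.

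If $i$ is a hub, call $g_{i\bullet}$ and the terms $g_{ij}$ with $s_j\le s_i$ \emph{short}. If $i$ is not a hub, no term is short. The remaining terms $g_{i\bullet},g_{ij}$ are \emph{long}. Let $G$ be the connection function, summed over endpoints in $Y$, when the long terms are omitted.

If $i$ is not a hub, then $G=\hat q_i$, and $\|G\|_\bullet=\lambda^{o(1)}$ by Lemma~\ref{lem:tail}. If $i$ is a hub, each short term satisfies
\[
\int_0^\infty(\tau+t\wedge\Theta_i)e^{t/\Theta_i}g_{ij}\le C\Theta_j\|g_{ij}\|_j\longrightarrow0,
\]
by the choice of $\eta$. Lemma~\ref{lem:upper} then gives $\|G\|_i\le\lambda^{-s_i+o(1)}$. In both cases, each long term satisfies $\|G\|_j\|g_{ij}\|_j\to0$.

Let $g$ be the sum of the long terms. Splitting a path at its long edges bounds the full connection function by $\sum_{m\ge0}G*(g*G)^{*m}$. Expand the terms with $m\ge1$, and assign each product to an index $j$ of largest $s_j$ occurring in it. Summing the geometric series bounds the connection function by $G+\sum_jG_j$, over the long indices, with
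\[
\|G_j\|_j\le\lambda^{-2s_i+o(1)}\|g_{ij}\|_j .
\]

If $d=0$, this bounds the return probability of $z$. If $d\ge1$, split a path from $z$ at its first and last visits to $Y$. The return probability is then at most
\[
e^{-t}+C\lambda^2e^{-t/2}+C\lambda^{2d}\,e^{-t/2}*\Bigl(G+\sum_jG_j\Bigr)*e^{-t/2}.
\]
Multiply by $c_{i'}$ and sort the terms as follows.
\begin{itemize}
\item Each $G_j$ gives $g_{i'j}$. For a hub $j$, the required bound follows from
\[
E_{i'j}-s_{i'}\wedge s_j=(E_{ij}-s_i)+2s_i-2d+\nu_{i'}-2 .
\]
\item If $i$ is a hub, $G$ gives the new term $g_{i'i}$, of norm at most $\lambda^{-(s_i-2d+\nu_{i'}-2)+o(1)}$.
\item The term $\hat q_i$ (if $i$ is not a hub) or $e^{-t}$ (if $d\ge1$) gives $f^\circ_{i'}$ when $i'$ is large. Otherwise it equals $e^{-t}$ and is added to $g_{i'\bullet}$.
\item The term $C\lambda^2e^{-t/2}$ is added to $g_{i'\bullet}$.
\end{itemize}
This proves \eqref{eq:induction} at $i'$. Each term is created with a bound that does not depend on the other terms, and becomes short within one period. So the $o(1)$ errors do not accumulate, and the bounds are uniform in the depth of the truncation. Lemma~\ref{lem:decay} now gives (a).

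For (b), let every level be a stage, so that $d=0$. The same induction bounds the iterates in (F1), and the second part of Lemma~\ref{lem:decay} applies.
\end{proof}

Say that a large type \emph{persists with exponent $s$} at a given rate if \eqref{eq:persist} holds at that rate for some fixed $\epsilon>0$ and some fixed $K$ whose inner vertices all have types with $\nu_h=0$.

\begin{proposition}\label{prop:survival}
Suppose that every type with $s_h>0$ is large and persists with exponent $s_h$ at rate $\lambda$. Suppose also that $E_{ij}(s)>0$ for some $i<j\le i+k$ with $\nu_i>0$ and $s_j>0$. Then eventually the process survives locally.
\end{proposition}

\begin{proof}
\emph{Choice of exponents.} Decrease each positive $\nu_h$ slightly. We do this so that the hypothesis still holds, these numbers stay positive, and $\nu_h\ge1$ for the large types. Now every $E_{ij}(0)$ is negative. So we can multiply $s$ by a factor in $(0,1)$ that makes the maximum of $E_{ij}$, over the pairs allowed in the statement, equal to $0$. Fix a maximising pair with $j-i$ minimal, and replace $s_h$ by $s_h\wedge s_j$ for $i\le h\le j$.

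Keeping the same letters, we now have $E_{ij}=0$. Moreover $E_{hh'}<0$ for all other $i\le h<h'\le j$ with $\nu_h>0$ and $s_{h'}>0$. For $i\le h\le h'\le j$ put
\[
w(h,h')=\sum_{u=h}^{h'}s_u-\max_{h\le u\le h'}s_u-(h'-h).
\]
We claim that
\begin{equation}\label{eq:w}
w(h,h')\le-\tfrac12\quad(h<h'),\qquad s_h\le s_i\quad(i<h<j).
\end{equation}

If the largest interior value $s_u$ exceeds $s_h\wedge s_{h'}$, then $w(h,h')=w(h,u)+w(u,h')$, and we use induction. Otherwise, either $s_h\wedge s_{h'}=0$ and $w(h,h')=-(h'-h)$, or both end types are large and $2w(h,h')\le E_{hh'}-\nu_h\le-1$. This proves the first claim.

For $i<h<j$ we have
\begin{equation}\label{eq:diff}
E_{ij}-E_{hj}=s_i+s_h+\sum_{u=i}^{h-1}(\nu_u-2)+2\sum_{u=i+1}^{h-1}s_u .
\end{equation}
If the largest interior value $s_h$ exceeded $s_i$, the right side would equal $E_{ih}$. Then $0=E_{ih}+E_{hj}<0$, which is absurd. This proves the second claim.

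\emph{Routes.} Choose $0<\eta<\min(1/2,\nu_i)$ so that type $j$ persists with exponent $s_j+3\eta$. Put $M=\lfloor\lambda^{-\eta}\rfloor$. Define the \emph{allowances} $U_h=\lambda^{-s_h}$ for $i\le h<j$, and $U_j=\lambda^{-s_j-\eta}$. When $s_h=0$, the cluster of a level-$h$ vertex means the vertex alone.

Fix $v$ at level $i$. Outside its cluster, choose $2M$ disjoint groups of $\lceil\lambda^{-\nu_i+\eta}\rceil$ children, indexed by a \emph{label} $b\le M$ and a parity. At each level $h\in(i,j)$, every vertex uses only $\lceil\lambda^{-\nu_h}\rceil$ of its children, chosen outside its own cluster. Since $\nu_i>0$, the cluster of any vertex below $v$ lies in a single branch of $v$.

Consider the cycle of steps from level $i$ down to level $j$ and back. Give each step the weight $\lambda$, times the allowance of the level it leaves, times the number of choices for the vertex it enters (within one group, for the step from $v$). As powers of $1/\lambda$, the weights have the following exponents:
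\begin{itemize}
\item $s_h+\nu_h-1$ for a step down from $h$, less $\eta$ when $h=i$;
\item $s_h-1$ for a step up from $h$, plus $\eta$ when $h=j$.
\end{itemize}
Their sum is $E_{ij}=0$.

Consider the partial sums from $v$, on arrival at a level $h\in(i,j)$. On the way up, the partial sum is $-w(i,h)>0$. On the way down it is $-E_{hj}-w(i,h)-\eta$ by \eqref{eq:diff}, and this is positive if $\nu_h>0$. If $\nu_h=0$, the next step lowers it. So the minimum is attained at level $j$ (case A) or at $v$ (case B). We start the cycle there. Every final segment of the cycle then has a nonpositive sum of exponents.

Divide time into slots of length $2kU_j$. Each \emph{generation} consists of $M$ consecutive slots, labelled $1,\dots,M$. A \emph{route} is a sequence of arrows of the graphical construction, of the kind described below, whose waiting time at each level $h<j$ is at most $U_h$.
\begin{itemize}
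\item[A.] A \emph{source} with label $b'$ in generation $g$ is a level-$j$ vertex below group $(b',g\bmod2)$ that is infected at the start of the generation. A route to label $b$ leaves it during the first $U_j$ time units of slot $b$ and climbs to $v$. It then descends to level $j$ through group $(b,g+1\bmod2)$ and waits until the generation ends.
\item[B.] A \emph{source} with label $b'$ in generation $g$ is a time in the first half of slot $b'$ at which $v$ is infected. A route to label $b$ descends from there to level $j$ through group $(b',g\bmod2)$. It leaves level $j$ during the first $U_j$ time units of slot $b$ of generation $g+1$, and climbs to $v$.
\end{itemize}
A route is \emph{open} if each waiting period is bridged by an infection path, from the vertex concerned back to itself, inside the cluster of that vertex. An open route produces a source with label $b$ in generation $g+1$.

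\emph{Second moment.} Fix a source and a label. Let $N_0$ be the number of routes and $N$ the number of open routes. Up to constants, $\E N_0$ is the product of the weights, so it is bounded above and below. The waiting periods of a route are disjoint. By persistence and the Mecke formula, $\E N\ge\lambda^{o(1)}$.

To bound $\E N_0^2$, fix one route and the set of its arrows that a second route shares. The unshared arrows of the second route form a final segment and some \emph{gaps}, each followed by a shared arrow. The expected number of choices for the final segment is $O(1)$, by our choice of starting point.

For a gap, both end vertices and the total duration are fixed. So its expected number of choices is at most a factor $\lambda$ per arrow, times the number of vertex choices, times the allowances of all its vertices but one with the largest allowance. There are three kinds of gap.
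\begin{itemize}
\item A monotone gap between levels $h<h'$ has exponent $w(h,h')<0$.
\item A gap turning at $v$, with end levels $h,h'$, has exponent $w(i,h)+w(i,h')<0$, by \eqref{eq:w}.
\item A gap turning at level $j$, with end levels $h\le h'<j$, has exponent at most
\[
\sum_{u=h'}^{j-1}\nu_u+w(h,j)+w(h',j).
\]
\end{itemize}
In the third case, let $l\ge h'$ be the first level with $\nu_l>0$. If $l=j$, the exponent is negative. Otherwise $w(h',j)\le w(l,j)$, and $w(h,j)\le w(l,j)+s_j-s_l$ because $w(h,l)\le0$. The exponent is then at most
\[
\sum_{u=l}^{j-1}\nu_u+2w(l,j)+s_j-s_l=E_{lj}\le0 .
\]
There are boundedly many sets of shared arrows. So $\E N^2\le\E N_0^2=O(1)$. Hence $\Pp(N\ge1)\ge p$ for some $p=\lambda^{o(1)}$ that does not depend on the source or the label.

\emph{Branching.} Put $\Delta=\lceil4/p\rceil$ and $m=\lceil\Delta L^2\rceil$, so that $m\Delta\le M$ eventually. Start with one source. In each generation keep at most $m$ sources, with distinct labels, and give each of them $\Delta$ target labels of its own. Different sources then use disjoint parts of the graphical construction, which have not been examined before.

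The number $X\le\Delta$ of targets reached by a source has conditional mean at least $4$. So $\E e^{-X/\Delta}\le1-2/\Delta\le e^{-1/\Delta}$. If $z_g$ is the number of sources kept in generation $g$, it follows that
\[
\E e^{-z_{g+1}/\Delta}\le\E e^{-z_g/\Delta}+e^{-L^2},
\qquad\text{so}\qquad
\Pp(z_g=0)\le e^{-1/\Delta}+ge^{-L^2}.
\]
Thus the sources last for $e^{L^2/2}$ generations with probability at least $\lambda^{o(1)}$.

Let $x$ be the vertex of the first source, and fix a descendant $x'$ of $x$ that is $k$ levels below it. Every source lies within distance $3k$ of $x'$. Whenever a vertex within that distance is infected, $x'$ becomes infected in the next unit of time with probability at least $\lambda^{3k}/C$. By the strong Markov property, the probability that the sources last so long and $x'$ is never infected is negligible. So the process from $x$ infects $x'$ with probability at least $\lambda^{o(1)}>\Gamma^{-1/2}$, and (F5) applies.
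\end{proof}

\section{Characterisation of the threshold}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
If $n\lambda^2=1$, all the $\hat\chi_h$ are bounded by Lemma~\ref{lem:tail}. Every admissible $B_{ij}$ then tends to $0$, since it contains the factor $c_{j-1}$. If $n\lambda^2=n^\delta$ with $\delta\in(0,1)$, then $\hat\chi_j\ge(e^{c_j}-1)/c_j$ by (F4), and $B_{j-k,j}\to\infty$. So $\lambda_\sharp=n^{-1/2+o(1)}$.

Fix $\gamma\in(1,2]$. It suffices to show that every subsequence has a further subsequence along which $\lambda_\sharp/\gamma^3\le\lambda_2\le\gamma^3\lambda_\sharp$. We may therefore assume that all the exponents below exist. For an admissible pair, $E_{ij}(s)$ is nondecreasing in $s$, strictly increasing in $s_j$, and negative when $s_j=0$.

\emph{Lower bound.} At rate $\lambda_\sharp/\gamma$, every admissible $B_{ij}$ is at most $1$. The pair $(j-k,j)$ shows that $\hat\sigma_j<\infty$ for every hub $j$. By (F4), if $h$ and $h-1$ are large and $\hat\sigma_h>0$, then $\hat\sigma_{h-1}=\infty$. So all hubs have light kernels at this rate and at smaller ones.

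At $\lambda=\lambda_\sharp/\gamma^3$, \eqref{eq:sandwich} gives $\sigma_j(\lambda)\le\hat\sigma_j(\lambda_\sharp/\gamma)/\gamma'$. Hence
\begin{equation}\label{eq:strict}
E_{ij}(s)<0\quad\text{for all admissible pairs, where }s_j=\Phi_j(\sigma_j(\lambda)).
\end{equation}
Proposition~\ref{prop:extinction}(a) gives $\lambda\le\lambda_2$.

\emph{Upper bound.} Let $\lambda=\gamma\lambda_\sharp$. We verify the hypothesis of Proposition~\ref{prop:survival} at rate $\gamma^2\lambda$.

Suppose first that some large type $h$ that is not a hub has $\hat\sigma_h(\lambda)>0$. Take the deepest such type in its run, so that its kernel is light. By \eqref{eq:sandwich} and Lemma~\ref{lem:lower}, it persists with some exponent $s_h>0$. Setting the other exponents to zero gives $E_{h-1,h}=s_h>0$.

We may now assume that all hubs have light kernels. If some hub $j$ persists with arbitrarily large exponents, then $E_{j-k,j}>0$ for a suitable choice, and we are done. This covers the case $\sigma_j=\infty$, so assume that all $\sigma_j$ are finite.

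Some fixed admissible pair has $B_{ij}>1$, and this forces $\hat\sigma_j>0$. For each hub $h$ with $\hat\sigma_h>0$, choose $s_h$ with
\[
\Phi_h(\hat\sigma_h)<s_h<\Phi_h(\gamma'\sigma_h),
\]
and let the other $s_h$ be zero. These types persist with these exponents by Lemma~\ref{lem:lower}, and $E_{ij}(s)>0$. If $\nu_i>0$, we are done.

If $\nu_i=0$, let $l\le j$ be the first level below $i$ with $\nu_l>0$. Then
\[
E_{ij}=E_{lj}+s_l\wedge s_j-2(l-i)\quad\text{if }l<j,\qquad E_{ij}=s_j-2(j-i)\quad\text{if }l=j .
\]
So either $l<j$ and $E_{lj}>0$, in which case we are done, or $s_l>2(l-i)$. In the latter case $l$ is a hub. Since $i$ is not bounded, we have $l-i\ge d_l+1$, and type $l-d_l-1$ is unbounded with $\nu=0$. Extend $K$ upwards by this level, using a fixed number $a$ of children. Since $s_l>2(d_l+1)$, we have $\Phi_K(\gamma'\sigma_l)\to\infty$ as $a\to\infty$. So $l$ persists with arbitrarily large exponents, a case already treated.
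\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
It is enough to consider tame sequences.

Suppose first that not all types are large. We check that \eqref{eq:strict} implies the hypothesis of Proposition~\ref{prop:extinction}(b). If no type is bounded, the two conditions coincide. If $k\le3$, there is only one hub type $j$, and $E_{j-k,j}<0$ gives $s_j<k-1\le2$. Hence $s_j=\sigma_j$. For bounded $i$ we have $E_{ij}=s_j-2$ if $i=j-1$, and $E_{ij}=E_{i+1,j}-2$ otherwise, so these numbers are negative too. In both situations $\lambda_\sharp/\gamma^3\le\lambda_*\le\lambda_2$, and Theorem~\ref{thm:general} gives $\lambda_2\sim\lambda_*$.

Suppose now that all types are large. Take $\lambda=\lambda_*$ and $W=\lambda^{-1/4}$. By (F2), $c_i=\lambda^{o(1)}$. Since $H=1$ and $\chi_i\ge1$, also $\chi_i=\lambda^{o(1)}$. Put
\[
\chi_i^W=\int_0^Wq_i,\qquad H^W=\prod_{i=1}^k\sqrt{c_i}\,\chi_i^W\le1 .
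\]
The integral over $[0,W]$ of a convolution is at most the product of the integrals over $[0,W]$. In (F3), each complete period of either leg of a walk therefore contributes a factor $H^W$. Since $H=1$, (F3) also gives $\sum_iZ_i(t)\ge1$ for all $t$. Thus
\[
W\le\sum_i\int_0^WZ_i\le\lambda^{o(1)}(1-H^W)^{-2},
\]
and so $H^W\to1$.

Run the contact process at rate $\gamma\lambda$, with $\gamma>1$. Remove one child of a type-$i$ vertex $v$, and let $A\le W$ be the time that $v$ spends infected during $[0,W]$ in the rest of $S(v)$. Iterating \eqref{eq:reverse} and using (F1) gives $\E A\ge(1-\epsilon)\chi_i^W$. So the removed child is infected with probability at least
\[
\E(1-e^{-\gamma\lambda A})\ge(1-o(1))(1-\epsilon)\gamma\lambda\chi_i^W .
\]
By the strong Markov property, a prescribed descendant $k$ levels below is infected with probability at least $(1-o(1))(1-\epsilon)^k\gamma^kH^W\Gamma^{-1/2}$. For small $\epsilon$, (F5) gives $\lambda_2\le\gamma\lambda_*$. Part (a) completes the proof.
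\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(c) and Corollary~\ref{cor:examples}]
By (F4) and Lemma~\ref{lem:tail},
\begin{equation}\label{eq:star}
\frac{e^c-1}{c}\le\int_0^\infty\Psi(ce^{-t})\le e^c .
\end{equation}

For $\bn=(n,a,\dots,a)$, the only admissible pair is $(j-k,j)$. At $\lambda^2=\frac\sigma2(\log n)/n$, \eqref{eq:star} gives $\hat\sigma_j=\sigma$, and the exponent of $B_{j-k,j}$ is $2\Phi_j(\sigma)-2(k-1)$. Hence $\lambda_2^2\sim\frac\sigma2(\log n)/n$, where $\Phi_j(\sigma)=k-1$. For $k\ge4$ we have $\sigma>2$, because $\Phi_j(2)=2$. For $k=4$ the equation reads $2+a(\sigma-2)=3$, which proves Corollary~\ref{cor:examples}(c).

By scaling, $\lambda_*(\bn)=\sqrt M\lambda_*(M\bn)$. For $M=\lfloor\log n\rfloor$, the vector $M\bn$ has no bounded type. Its admissible pairs have exponents $\sigma-2m$, for $1\le m<k$, and $2\sigma-2(k-1)$. For $k\ge4$ their maximum vanishes at $\sigma=2$. Theorems~\ref{thm:main}(b) and~\ref{thm:general} give $\lambda_*(\bn)^2\sim(\log n)/n$, which proves Theorem~\ref{thm:main}(c).

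Corollary~\ref{cor:examples}(a) follows from Theorem~\ref{thm:main}(b) and the asymptotic $\kappa(\theta^{-1/2},\theta^{1/2})^2\sim(\log\theta)/(2\sqrt\theta)$ of \cite[Proposition~15]{Fer26}.

For Corollary~\ref{cor:examples}(b), pass to a tame subsequence and let $c=n\lambda^2\to\infty$. Write $x_1,\dots,x_r$ for the numbers $\hat\chi_h$ of the large types, from the deepest upwards. By \eqref{eq:star}, $\log x_1\sim c$. The term of index $\lfloor x_m^2\rfloor$ in (F4) gives $\log x_{m+1}\ge\lfloor x_m^2\rfloor$ once $c\ge2e$. By Lemma~\ref{lem:tail} and induction, the $m$th profile satisfies the hypothesis of that lemma with $P=x_m^{1+o(1)}$, so $\log x_{m+1}\le c\,x_m^{2+o(1)}$. Thus $\log x_{m+1}=x_m^{2+o(1)}$, and $\log_rx_r\sim2c$.

If $2c=(1-\epsilon)\log_rn$, then $x_r=n^{o(1)}$ and every admissible $B_{ij}$ tends to $0$. If $2c=(1+\epsilon)\log_rn$, then $x_r$ exceeds every power of $n$ and $B_{j-k,j}\to\infty$. Theorem~\ref{thm:general} finishes the proof.
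\end{proof}

\begin{thebibliography}{BLM13}

\bibitem[Ber11]{Ber11} J. van den Berg. Sharpness of the percolation transition in the two-dimensional contact process. \emph{Ann. Appl. Probab.} 21 (2011), 374--395.

\bibitem[BK85]{BK85} J. van den Berg and H. Kesten. Inequalities with applications to percolation and reliability. \emph{J. Appl. Probab.} 22 (1985), 556--569.

\bibitem[BLM13]{BLM13} S. Boucheron, G. Lugosi and P. Massart. \emph{Concentration Inequalities}. Oxford University Press, 2013.

\bibitem[Fer26]{Fer26} J. Fernley. The local survival threshold of the contact process on regular and periodic trees. arXiv:2611.37823 (2026).

\bibitem[Hua20]{Hua20} X. Huang. Exponential growth and continuous phase transitions for the contact process on trees. \emph{Electron. J. Probab.} 25 (2020), no.~77.

\bibitem[HD20]{HD20} X. Huang and R. Durrett. The contact process on periodic trees. \emph{Electron. Commun. Probab.} 25 (2020).

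\bibitem[HD23]{HD23} X. Huang and R. Durrett. Corrigendum to: The contact process on periodic trees. \emph{Electron. Commun. Probab.} 28 (2023), 1--8.

\bibitem[LP17]{LP17} G. Last and M. Penrose. \emph{Lectures on the Poisson Process}. Cambridge University Press, 2017.

\bibitem[Lig99]{Lig99} T. M. Liggett. \emph{Stochastic Interacting Systems: Contact, Voter and Exclusion Processes}. Springer, 1999.

\bibitem[MS16]{MS16} L. M\'enard and A. Singh. Percolation by cumulative merging and phase transition for the contact process on random graphs. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 49 (2016), 1189--1238.

\bibitem[Pem92]{Pem92} R. Pemantle. The contact process on trees. \emph{Ann. Probab.} 20 (1992), 2089--2116.

\bibitem[Sim80]{Sim80} B. Simon. Correlation inequalities and the decay of correlations in ferromagnets. \emph{Comm. Math. Phys.} 77 (1980), 111--126.

\end{thebibliography}

\end{document}
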